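\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\text{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{The inverse boundary value problem for the inhomogeneous porous medium equation with bounded data and finite observation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify exactly what boundary measurements reveal about the smooth coefficients of the porous medium equation $\epsilon\pr_tu-\nabla\cdot(\gamma\nabla u^m)=0$, $m>1$, in dimension 2 or higher. The Dirichlet data are bounded by $M$ and supported in an arbitrary open subset of the boundary, on which the flux is observed up to time $T$. Two media give the same measurements if and only if their coefficients agree on the region that such data can wet by time $T$. In particular, a medium is determined everywhere if and only if $TM^{m-1}$ is at least its filling time. The proof linearizes the equation at a solution with a free boundary, and then applies Carleman estimates to a kernel which mixes the Green functions of the two media.
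\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq2$, be a bounded, connected, smooth domain. Calder\'on \cite{Ca} asked whether a positive function $\gamma$ is determined by the boundary values and fluxes of the solutions of $\nabla\cdot(\gamma\nabla u)=0$. For smooth $\gamma$ it is (see \cite{SU}, \cite{Na}), and it was recently shown in \cite{OA} that for $n\geq3$ any open piece of the boundary suffices. Such results are possible because a nontrivial solution cannot vanish on an open set.

This is no longer so for the inhomogeneous {\it porous medium equation} (PME)
\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)=0\quad\text{in }(0,\infty)\times\dom,\\[5pt] u(0,x)=0,\quad u|_{[0,\infty)\times\pr\dom}=\phi,\quad u\geq0,\end{array}\right.
\end{equation}
where $m>1$ and $\epsilon,\gamma\in C^\infty(\overline\dom)$ are positive. The unknown is the density of a gas which enters an empty medium and advances with finite speed (see \cite{V}). An experiment of limited strength and duration may therefore leave part of the medium untouched.

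Fix a nonempty open set $\Gamma\subset\pr\dom$ and $T,M\in(0,\infty]$. We call $\phi\in C^\infty([0,\infty)\times\pr\dom)$ {\it admissible} if $\phi\geq0$, $\sup\phi<M$, and $\phi$ vanishes for small $t$ and for $x$ outside a compact subset of $\Gamma$.

\begin{dfn}
A bounded function $u\geq0$ is a weak solution of \eqref{eq} if $u^m\in L^2_{loc}([0,\infty);H^1(\dom))$ has lateral trace $\phi^m$ and
\begin{equation}\label{weak}
\int_0^\infty\int_\dom\left(\gamma\nabla\varphi\cdot\nabla u^m-\epsilon u\,\pr_t\varphi\right)\dd x\dd t
\end{equation}
vanishes for all $\varphi\in C_0^\infty([0,\infty)\times\dom)$.
\end{dfn}

For admissible data there is a unique weak solution. It satisfies $u\leq\sup\phi$, and ordered data give ordered solutions (\cite[Theorem 1]{CGN}, \cite[Theorem 1]{CGU}). It is continuous in $(0,\infty)\times\dom$ by \cite{Di}. For $\varphi\in C_0^\infty((0,T)\times(\dom\cup\Gamma))$ the integral \eqref{weak} depends only on the trace of $\varphi$, and so defines the Dirichlet-to-Neumann map (DN map)
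\[
\Lambda_{\epsilon,\gamma}(\phi)=\gamma\pr_\nu u^m|_{(0,T)\times\Gamma}.
\]
The {\it wetted region} is the open set
\[
D_{\epsilon,\gamma}=\{x\in\dom:\ u(t,x)>0\text{ for some admissible $\phi$ and some }t<T\}.
\]
Its dependence on $T$ and $M$ is described by the following result, proved in section \ref{forward}.

\begin{thm}\label{thm-forward}
There is a number $\Theta_*\in(0,\infty)$, depending only on $\dom$, $\Gamma$, $m$, $\epsilon$, $\gamma$, such that $D_{\epsilon,\gamma}$ is dense in $\dom$ if and only if $TM^{m-1}\geq\Theta_*$.
\end{thm}

Now let $\epsilon_1,\gamma_1$ and $\epsilon_2,\gamma_2$ be two pairs of coefficients as above. Our main result characterizes the equality of their DN maps.

\begin{thm}\label{thm-inverse}
For any $\Gamma$, $T$, and $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda_{\epsilon_1,\gamma_1}(\phi)=\Lambda_{\epsilon_2,\gamma_2}(\phi)$ for all admissible $\phi$;
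\item[(b)] $\epsilon_1=\epsilon_2$ and $\gamma_1=\gamma_2$ on $D_{\epsilon_1,\gamma_1}$.
\end{enumerate}
When they hold, $D_{\epsilon_1,\gamma_1}=D_{\epsilon_2,\gamma_2}$.
\end{thm}

\begin{cor}\label{cor}
The map $\Lambda_{\epsilon,\gamma}$ determines $\epsilon$ and $\gamma$ in all of $\dom$, among all smooth positive coefficients, if and only if $TM^{m-1}\geq\Theta_*$.
\end{cor}

Uniqueness for \eqref{eq} was first proved by C\^arstea, Ghosh, and Nakamura \cite{CGN}, for $n\geq3$, $\Gamma=\pr\dom$, and $T=\infty$. C\^arstea, Ghosh, and Uhlmann \cite{CGU} treated $n\geq2$ and finite $T$, but with $M=\infty$. They allow an absorption term, which we do not consider, and an arbitrary $\Gamma$ when $\gamma=1$ is known. In \cite{CGN} it is conjectured that finite speed of propagation is the reason why one of $T$, $M$ has to be large. Theorem \ref{thm-inverse} shows that it is the only obstruction to uniqueness.

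Both of these papers reach an elliptic problem by letting $TM^{m-1}\to\infty$, a limit which is not available to us. In section \ref{inverse} we instead linearize the time integral of $u^m$ at a solution which increases in time. This needs no regularity of the free boundary, and it gives linear parabolic equations with time-dependent principal coefficients. We show that the set where the two media agree has no boundary points in the wetted region. Near such a point we join the two Green functions into a single kernel $K(t,x;s,y)$, defined for $s<t$. Two Carleman weights show that $K$ concentrates on the diagonal at arbitrarily small scales, and its second moments then identify the coefficients.

The plan of this local argument comes from the solution of the smooth anisotropic Calder\'on problem in \cite{OA}, and from its simplification by C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann \cite{CFKU}. From these works we take the mixed Green kernel, the use of harmonic coordinates, a preliminary estimate outside thin cones, and a bootstrap which gains two powers of the scale from the reproduction of affine functions. Their estimates concern elliptic equations on shrinking spheres. In their place we prove Lemmas \ref{lem-cone} and \ref{lem-step}, and we do not use their theorems. Another approach to the local isotropic elliptic problem is in \cite{FK}.

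Linearization of the DN map of a nonlinear parabolic equation goes back to \cite{I}. For linear heat equations, time-independent principal coefficients are recovered in \cite{CK}, and time-dependent ones in \cite{F}, under an assumption on the diffusivity. Inverse problems for relatives of \eqref{eq} are studied in \cite{CG} (doubly nonlinear equations) and in \cite{Li}, \cite{LZ} (nonlocal equations).

We close with two comments. The proof shows that arbitrarily small perturbations of one increasing input $\chi(t)\phi_0(x)$ determine the coefficients on the region wetted by that input. Also, the assumption $n\geq2$ is necessary, since on an interval any change of variable which is the identity near the endpoints produces new coefficients with the same DN map.

\section{The forward problem}\label{forward}

This section collects the properties of increasing solutions that we need, and proves Theorem \ref{thm-forward} and the easy half of Theorem \ref{thm-inverse}. Put
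\[
L=\nabla\cdot\gamma\nabla,\qquad v=u^m,\qquad V(t,x)=\int_0^tv(s,x)\dd s.
\]
Integrating the weak formulation in time gives
\begin{equation}\label{eq-V}
LV=\epsilon u,\qquad V|_{\pr\dom}=\int_0^t\phi^m\dd s,
\end{equation}
and shows that $\gamma\pr_\nu V$ is the time primitive of $\Lambda_{\epsilon,\gamma}(\phi)$ on $(0,T)\times\Gamma$. By elliptic regularity $V$ is continuous up to the boundary.

A {\it ramp} is a nonzero admissible function $\phi=\chi(t)\phi_0(x)$, with $\chi=0$ on some interval $[0,t_*]$ and $\chi'>0$ on $(t_*,\infty)$. Every admissible function lies below a ramp, so ramps suffice in the definition of $D_{\epsilon,\gamma}$. For a ramp let
\[
\Gamma_0=\{\phi_0>0\},\qquad\Sigma=(t_*,\infty)\times\Gamma_0,\qquad\D=\{u>0\}\subset(0,\infty)\times\dom,
\]
and let $V_0$ solve $LV_0=0$, $V_0|_{\pr\dom}=\phi_0^m$.

Comparison with time translates shows that $u$ is nondecreasing in $t$. Hence $V\leq tv$, $\D=\{V>0\}$, and the time sections $\D(t)$ increase. The set $\D$ contains a one-sided neighborhood of $\Sigma$. Since $v\geq V/t$, the equation is locally uniformly parabolic on $\D\cup\Sigma$, so $u$ is smooth there (see \cite{La}). For $\mu>0$ the function $V(t+\mu)-V(t)$ is a subsolution of $L$. The maximum principle, followed by $\mu\to0$, gives $v\leq\chi^mV_0$. Therefore
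\begin{equation}\label{vanish}
v\to0\quad\text{at every point of }\pr\D\setminus\Sigma.
\end{equation}
Each component of $\D(t)$ contains a one-sided neighborhood of a point of $\Gamma_0$. Otherwise the positive subsolution $V(t)$ would vanish on its boundary.

We turn to Theorem \ref{thm-forward}. Let $D^\Theta$ be the wetted region for $T=\Theta$, $M=1$, with $D^0=\emptyset$. The scaling $u\mapsto\lambda^{1/(m-1)}u(\lambda t,x)$ shows that $D_{\epsilon,\gamma}=D^\Theta$ with $\Theta=TM^{m-1}$, also when $\Theta=\infty$. By \eqref{eq-V} and Hopf's lemma,
\[
V(t,x)\geq\Big(c\int_0^t\chi^m\dd s-C\Big)\dist(x,\pr\dom),
\]
so $D^\Theta=\dom$ for large $\Theta$.

Suppose next that a ball $B(x_0,2R)\Subset\dom$ does not meet $D^\Theta$. For a ramp with $M=1$ and for $t>\Theta$, the function $w=V(t)/(t-\Theta)$ satisfies, in this ball,
\[
w\leq v(t)\leq1,\qquad Lw\geq(t-\Theta)^{-1}(\min\epsilon)\,w^{1/m}.
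\]
The $C^2$ function $\bar w=(|x-x_0|/R-1)_+^{2m/(m-1)}$ satisfies $L\bar w\leq C\bar w^{1/m}$. So $w\leq\bar w$ when $t-\Theta\leq\min\epsilon/C$, and then $B(x_0,R)$ does not meet $D^t$. Thus the $\Theta\geq0$ for which $D^\Theta$ is not dense form a bounded interval $[0,\Theta_*)$ with $\Theta_*>0$. This proves Theorem \ref{thm-forward}.

Finally, assume (b) of Theorem \ref{thm-inverse}, and let $u_1$ be a solution for the first medium. For $t<T$ both $u_1$ and $\nabla u_1^m$ vanish almost everywhere outside $D_{\epsilon_1,\gamma_1}$. So the integrand in \eqref{weak} does not change if we replace $\epsilon_1,\gamma_1$ by $\epsilon_2,\gamma_2$. By uniqueness $u_1=u_2$ for $t<T$. Hence the DN maps and the wetted regions coincide.

\section{The inverse problem}\label{inverse}

In this section we assume (a) and prove (b). We fix a ramp $\phi$. The index $j=1,2$ refers to the two media, and is omitted in statements which apply to both. We write $A:\nabla^2=\sum A^{ik}\pr_i\pr_k$, and $cB$ for the concentric dilate of a ball $B$.

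By {\it unique continuation} we mean the following fact (see \cite{SS}). A solution of a smooth linear parabolic equation in a connected cylinder $I\times O$, which vanishes on $I\times O'$ for a nonempty open $O'\subset O$, vanishes identically.

\subsection{Linearization in the presence of a free boundary}

Let $\Psi\in C_0^\infty(\Sigma)$ be real. For small $\mu>0$ the function $(\phi^m+\mu\pr_t\Psi)^{1/m}$ is admissible. Since $\pr_t\phi>0$ on $\Sigma$, it lies between $\phi(t-C\mu)$ and $\phi(t+C\mu)$. The corresponding solution then satisfies
\[
v(t-C\mu)\leq v_\mu(t)\leq v(t+C\mu).
\]
By parabolic regularity $v_\mu\to v$ in $C^\infty_{loc}(\D\cup\Sigma)$. The quotient $Y_\mu=(V_\mu-V)/\mu$ is bounded in absolute value by $Cv(t+C\mu)$, and by \eqref{eq-V}
\begin{equation}\label{difference}
\pr_tY_\mu=\Big(\frac m\epsilon\int_0^1(u+\theta(u_\mu-u))^{m-1}\dd\theta\Big)LY_\mu.
\end{equation}
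So a subsequence converges in $C^\infty_{loc}(\D\cup\Sigma)$ to a solution of
\begin{equation}\label{linear}
\left\{\begin{array}{l}PY:=\pr_tY-aLY=0\ \text{ in }\D,\qquad a=mu^{m-1}/\epsilon,\\[5pt]
Y|_\Sigma=\Psi,\qquad Y\to0\ \text{ at }\pr\D\setminus\Sigma,\end{array}\right.
\end{equation}
where the last condition comes from \eqref{vanish}.

The weak maximum principle holds in any open set and does not need $a$ to be bounded below. So \eqref{linear} has only one solution $Y[\Psi]$, and the whole family $Y_\mu$ converges. We extend $Y[\Psi]$ linearly to complex $\Psi$. Then (a) gives
\begin{equation}\label{linear-DN}
\gamma_1\pr_\nu Y_1[\Psi]=\gamma_2\pr_\nu Y_2[\Psi]\quad\text{on }\Sigma_T:=(t_*,T)\times\Gamma_0.
\end{equation}

We claim that the Taylor series of $\gamma_j$ and of $\rho_j=1/a_j$ on $\Sigma_T$ do not depend on $j$. We use oscillating data, in the manner of \cite{KV}. In boundary normal coordinates $(x',x_n)$ let $\Psi=\omega e^{i(\tau\xi\cdot x'+\tau^2\sigma t)}$, where $\omega\in C_0^\infty(\Sigma_T)$ is real with small support, $\xi\neq0$, $\sigma\in\R$, and $\tau\to\infty$. Let $\lambda_j=(|\xi|^2+i\sigma\rho_j/\gamma_j)^{1/2}$, evaluated at $x_n=0$ with the boundary metric and with $\re\lambda_j>0$. Solving ordinary differential equations in $\tau x_n$ order by order gives approximate solutions
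\[
\tilde Y_j=e^{i(\tau\xi\cdot x'+\tau^2\sigma t)-\tau\lambda_jx_n}\Big(\omega+\sum_{l=1}^{l_0}\tau^{-l}\omega_{j,l}(t,x',\tau x_n)\Big),
\]
where the $\omega_{j,l}$ are polynomials in the last variable, without constant term. We cut them off in $x_n$ so that they are supported in $(\D_1\cap\D_2)\cup\Sigma$.

For large $l_0$ the errors $P_j\tilde Y_j$ are smaller than any prescribed power of $\tau^{-1}$. By the maximum principle and local boundary estimates, so are $Y_j[\Psi]-\tilde Y_j$ and their normal derivatives. The leading term in \eqref{linear-DN} gives $\gamma_1\lambda_1=\gamma_2\lambda_2$. Hence $\gamma_1=\gamma_2$ and $\rho_1=\rho_2$ on $\Sigma_T$.

Now suppose that $\gamma_1-\gamma_2=\alpha x_n^k+O(x_n^{k+1})$ and $\rho_1-\rho_2=\beta x_n^k+O(x_n^{k+1})$, with $k\geq1$. Let $\tilde Z$ be the analogous approximate solution of $\pr_t(\rho_2Z)+L_2Z=0$ with boundary value $\overline\Psi$. By Green's formula and \eqref{linear-DN},
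\[
\iint\left((\rho_1-\rho_2)\tilde Z\pr_t\tilde Y_1+(\gamma_1-\gamma_2)\nabla\tilde Y_1\cdot\nabla\tilde Z\right)\dd x\dd t=O(\tau^{-k}).
\]
The coefficient of $\tau^{1-k}$ on the left is
\[
k!\int_{\Sigma_T}\omega^2(2\lambda_1)^{-k-1}\left(i\sigma\beta+(|\xi|^2+\lambda_1^2)\alpha\right).
\]
Taking $\sigma=0$ and then $\sigma=1$ gives $\alpha=\beta=0$. The claim follows by induction.

\subsection{Reformulation of the problem using Green operators}

Fix $I=(t_0,t_1)$ with $t_*<t_0<t_1<T$, and a component $\mathcal C$ of $\D_1(t_0)$. It is enough to show that the coefficients agree on $\mathcal C$.

Push $\pr\dom$ slightly outwards near a point of $\Gamma_0\cap\overline{\mathcal C}$. This gives a smooth domain $\tilde\dom\supset\dom$ and a connected cap $E=\tilde\dom\setminus\overline\dom$, with $\overline E\cap\pr\dom\subset\Gamma_0$. As their Taylor series agree, the pairs $\gamma_j,a_j$ have smooth positive extensions which coincide on $\overline I\times\overline E$. The $P_j$ are then defined on the open sets
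\[
\tilde\D_j=\{(t,x):\ t\in I,\ x\in\D_j(t)\cup(\tilde\dom\setminus\dom)\}.
\]

Exhaust $\tilde\D_j$ by finite unions of smooth cylinders with increasing sections. For $F\in C_0^\infty(\tilde\D_j)$, solve $P_jY=F$ in each of these, with zero initial and lateral data. The solutions are bounded by $|I|\sup|F|$, and they increase if $F\geq0$. So they converge for every $F$, and we call the limit $G_jF$. Then
\begin{equation}\label{green}
P_jG_jF=G_jP_jF=F,\qquad G_jF=0\text{ for $t\leq s$ if $F=0$ for }t\leq s.
\end{equation}

Suppose that $F$ is supported in $I\times E$. Since $P_jv_j=0$ in $\D_j$ and $v_j\geq c>0$ on the base of the cap, the maximum principle gives $|G_jF|\leq Cv_j$ in $\dom$. By \eqref{vanish} and boundary regularity, $G_jF$ tends to zero on the lateral boundary of $\tilde\D_j$. The trace $\Psi$ of $G_1F$ on $I\times\pr\dom$ is smooth, vanishes near $t_0$, and is supported in $\overline E\cap\pr\dom$. Cutting it off arbitrarily close to $t_1$, which does not affect earlier times, we see that $G_1F=Y_1[\Psi]$ in $\dom$. By \eqref{linear-DN}, the function equal to $G_1F$ in $E$ and to $Y_2[\Psi]$ in $\dom$ solves $P_2Y=F$ in $\tilde\D_2$. By the maximum principle it is $G_2F$. Hence the kernels satisfy
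\begin{equation}\label{cap}
G_1(t,x;s,y)=G_2(t,x;s,y),\qquad x,y\in E.
\end{equation}

Let $O$ be the component of $(\D_1(t_0)\cap\D_2(t_0))\cup(\tilde\dom\setminus\dom)$ which contains $E$. The remaining subsections prove the following local statement.

\begin{prop}\label{prop}
Let $W$ be a ball with $2W\Subset O$, and let $x_0\in\pr W$. Suppose that $\gamma_1=\gamma_2$ and $a_1=a_2$ on $I\times W$, and that $G_1=G_2$ on $(I\times W)^2$. Then $\gamma_1=\gamma_2$ and $a_1=a_2$ on $I'\times B$, for some open interval $I'\subset I$ and some ball $B$ centered at $x_0$.
\end{prop}

Let us see that this implies (b). Let $O'$ be the largest connected open set, $E\subset O'\subset O$, such that $\epsilon_1=\epsilon_2$ and $\gamma_1=\gamma_2$ on $O'\cap\dom$. On $I\times(O'\cap\dom)$ the difference $V_1-V_2$ solves a smooth linear parabolic equation, as in \eqref{difference}. By (a) its Cauchy data vanish on the base of the cap. Extending it by zero to $E$ and using unique continuation, we get $u_1=u_2$ on $I\times(O'\cap\dom)$. So $P_1=P_2$ on $I\times O'$. By \eqref{green}, \eqref{cap}, and unique continuation in each pair of variables, $G_1=G_2$ on $(I\times O')^2$.

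If $O'\neq O$, there is a ball $W\subset O'$ with $2W\Subset O$ and a point $x_0\in\pr W\setminus O'$. Take $I'$ and $B$ from Proposition \ref{prop}. By \eqref{eq-V} we have $m\pr_tV_j=a_jL_jV_j$, and on $I'\times(O'\cup B)$ this is the same linear equation for both $j$. Unique continuation from the cap gives $V_1=V_2$ on $I'\times(B\cap\dom)$. Then $u_1=u_2$ there, and so $\epsilon_1=\epsilon_2$. This contradicts the maximality of $O'$.

Thus $O'=O$, and $u_1(t_0)=u_2(t_0)$ on $O\cap\dom$. At a limit point of $O\cap\mathcal C$ in $\mathcal C$ we then have $u_2(t_0)=u_1(t_0)>0$, so that point belongs to $O$. Therefore $\mathcal C\subset O=O'$, as required.

\subsection{The mixed kernel}

We translate the variables so that $0\in I$ and $W=B(0,\varrho)$, and we consider only times near $0$. We write
\[
h=t-s,\quad z=y-x,\quad\ell(x)=\dist(x,W),\quad|z|_A^2=A_1(t,x)^{-1}z\cdot z,
\]
where $A_j$ is the matrix of second order coefficients in $P_j=\pr_t-A_j:\nabla^2+\dots$. In this subsection we use only \eqref{green} and the equality of the $P_j$ and of the $G_j$ over $W$. The matrices $A_j$ need not be scalar.

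By \eqref{green}, $G_j$ differs locally from a classical fundamental solution by a smooth solution which vanishes for $t\leq s$, and which is therefore locally $O(e^{-c/h})$. We apply the Gaussian bound of \cite[Chapter 1]{Fr} on small sets, where the coefficients are nearly constant. It gives $|G_j|\leq Ch^{-n/2}$ for $x,y\in2W$, and for small $|z|$
\begin{equation}\label{gauss}
|G_j|\leq Ch^{-n/2}e^{-|z|_A^2/5h}\qquad\text{if $j=1$, or if $j=2$ and }x\in W.
\end{equation}

We need the following form of the classical three cylinder inequality.

\begin{lem}\label{lem-three}
Let $B$ be a ball of radius $1$ and $J$ an interval of length $h\leq1$ centered at $t$. Let $w$ solve a smooth forward or backward parabolic equation in $J\times2B$. Then for $x\in\frac32B$ and $\tau\geq C/h$
\[
|w(t,x)|\leq\tau^Ce^{C\tau\dist(x,B)}\left(\|w\|_{L^2(J\times B)}+e^{-\tau}\|w\|_{L^2(J\times2B)}\right).
\]
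The constant depends only on ellipticity and on bounds for the coefficients and their derivatives. The function $w$ may take values in a Hilbert space.
\end{lem}

\begin{proof}
We may assume that $w$ is real valued, that the equation is a forward one, and that $t=0$, $B=B(0,1)$. On $\frac12<|x|<2$ let
\[
\Phi=\tau\left(2|x|^{-\lambda}-2-16t^2/h^2\right),\qquad\vartheta=\tau\lambda|x|^{-\lambda}.
\]
Split $e^\Phi(\pr_t-\nabla\cdot A\nabla)e^{-\Phi}$ into its symmetric part $S=-\nabla\cdot A\nabla-A\nabla\Phi\cdot\nabla\Phi-\pr_t\Phi$ and its antisymmetric part $S'$. If $\lambda$ is large and $\tau h\geq C_\lambda$, integration by parts gives, for compactly supported $g$,
\[
\la[S,S']g,g\ra\geq\int\left(c\lambda\vartheta^3g^2-C\vartheta|\nabla g|^2\right),\qquad
\int\vartheta|\nabla g|^2\leq C\int\left(\vartheta^{-1}(Sg)^2+\vartheta^3g^2\right),
\]
with $c$, $C$ independent of $\lambda$. Fixing $\lambda$ large, we obtain the Carleman estimate $\tau^3\|g\|^2+\tau\|\nabla g\|^2\leq C\|(S+S')g\|^2$, which absorbs lower order terms.

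Apply it to $g=e^\Phi\chi w$, where $\chi=1$ for $|t|\leq h/4$, $1-1/\tau\leq|x|\leq7/4$, and $\chi$ is supported in $|t|<h/3$, $1-2/\tau<|x|<15/8$. Where $\chi$ is not locally constant, either $x\in B$ and $\Phi\leq C$, or $\Phi\leq C-\tau$. Also $\Phi(0,x)\geq-C\tau\dist(x,B)$. Interior estimates at the spatial scale $1/\tau$ finish the proof.
\end{proof}

\begin{lem}\label{lem-K}
There are $c,z_1>0$ and a smooth function $K(t,x;s,y)$, defined for $s<t$ near $0$ and $x,y\in(1+c)W$, which solves $P_1K=0$ in $(t,x)$ and the transposed equation $P_2^{\,t}K=0$ in $(s,y)$. It equals $G_1$ if $y\in W$, and $G_2$ if $x\in W$. For $\sqrt h,|z|,\ell(x)\leq z_1$,
\begin{equation}\label{rough}
h^{n/2}|K|\leq C\exp\frac{C\min(\ell(x),\ell(y))^2-|z|_A^2/6}{h}.
\end{equation}
\end{lem}

\begin{proof}
We use a doubly orthogonal expansion, as in the theory of separately harmonic functions (compare \cite{OA}). Let $B\subset W$ be a ball of radius $R\geq\sqrt h$, and rescale parabolically so that $R=1$. Let $J$, $J'$ be the intervals of length $h/2$ centered at $t$, $s$. Let $\mathcal H$ be the space of solutions of $P_1$ in $L^2(J\times2B)$. The restriction $\iota:\mathcal H\to L^2(J\times B)$ is injective. Hence the spectral projections $\Pi_k$ of $\iota^*\iota$ onto $(e^{-2k-2},e^{-2k}]$, $k\geq0$, add up to the identity. For $(s,y)\in J'\times2B$ put
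\[
K_k(\cdot\,;s,y)=(\iota^*\iota)^{-1}\Pi_k\iota^*G_2(\cdot\,;s,y)\in\mathcal H.
\]
This solves $P_2^{\,t}K_k=0$ and has norm at most $Ce^kh^{-n/2}$. If $y\in B$, it equals $\Pi_kG_1(\cdot\,;s,y)$ and has norm at most $Ch^{-n/2}$.

Apply Lemma \ref{lem-three} with $\tau=k+C/h$, first in $(s,y)$ and then in $(t,x)$, using $\|\iota K_k\|\leq e^{-k}\|K_k\|$ the second time. For $x,y\in(1+c)B$ and times in the middle halves of $J$, $J'$, we get
\[
|K_k|\leq Ch^{-n/2}\tau^{2C}e^{2Cc\tau-k}.
\]
For small $c$ the series $\sum K_k$ converges to a solution of both equations, equal to $G_1$ when $y\in B$. In the original variables it is bounded by $Ch^{-n/2}e^{CR^2/h}$.

Taking $B=W$ defines $K$. By unique continuation in each pair of variables, the functions obtained from different $J$, $J'$, $B$ agree with $K$, and $K=G_2$ for $x\in W$. Choosing a suitable ball of radius $R=C(\ell(x)+|z|+\sqrt h)$, we find
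\begin{equation}\label{rougher}
h^{n/2}|K|\leq Ce^{C(\ell(x)^2+|z|^2)/h}.
\end{equation}
For any fixed $c_1,c_2>0$, this implies \eqref{rough} when $\min(\ell(x),\ell(y))\geq c_1|z|$ or $c_2|z|^2\leq h$.

In the remaining case suppose, say, that $\ell(x)<c_1|z|$. Choose $B\subset W$ of radius $c_2|z|$ with $\dist(x,B)\leq c_1|z|$, and an interval $J$ of length $c_2h$ centered at $t$. For small $c_2$, \eqref{gauss} bounds $h^{n/2}|K(\cdot\,;s,y)|$ by $Ce^{-2|z|_A^2/11h}$ on $J\times B$, while \eqref{rougher} bounds it by $Ce^{C|z|^2/h}$ on $J\times2B$. Use Lemma \ref{lem-three}, rescaled, with $\tau$ a large multiple of $|z|^2/h$, and then choose $c_1$ small. This gives \eqref{rough}. If instead $\ell(y)<c_1|z|$, argue in $(s,y)$.
\end{proof}

\subsection{Harmonic coordinates and the moments of the kernel}\label{moments}

Let $P_2H=0$ near $(0,x_0)$, and let $\chi$ be a cutoff function with small support, equal to $1$ near that point. For $(t,x)$ close to $(0,x_0)$ put
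\begin{equation}\label{transfer}
\tilde H(t,x)=\iint_{s<t}K(t,x;s,y)\,P_2(\chi H)(s,y)\dd y\dd s.
\end{equation}
On the support of the integrand $K=O(e^{-c/h})$, by \eqref{rough}. Hence $P_1\tilde H=0$. By \eqref{green}, $\tilde H=H$ for $x\in W$.

Apply this to a local coordinate system $H=(H^1,\dots,H^n)$ at $x_0$ with $L_2H=0$. The function $w=\pr_t\tilde H$ solves $\pr_t(w/a_1)=L_1w$ and vanishes over $W$, so $\tilde H$ is independent of $t$. It is also a coordinate system, because $D\tilde H(x_0)=DH(x_0)$. We use $\tilde H$ as coordinates for the first medium and $H$ for the second. As the coordinate functions are solutions, the operators become
\[
P_j=\pr_t-A_j(t,x):\nabla^2.
\]
The property \eqref{green} is preserved, and the $P_j$ and $G_j$ still agree over the image of $W$. We replace $W$ by a small ball inside this image whose boundary contains $H(x_0)$, center it at the origin, and construct $K$ again. Our goal is now to show that
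\begin{equation}\label{goal}
f:=A_2-A_1\ \text{ vanishes near }\{0\}\times\pr W.
\end{equation}

In the variables $(t,x,h,z)$ the equations for $K$ read
\begin{gather}
\pr_hK-\nabla_z^2:(A_2K)=0,\label{eq-P}\\
\pr_tK+2A_1:\nabla_x\nabla_zK-A_1:\nabla_x^2K+\nabla_z^2:\big((A_2-A_1)K\big)=0,\label{eq-Q}
\end{gather}
where $A_1=A_1(t,x)$ and $A_2=A_2(t-h,x+z)$. Fix a cutoff $\chi_0(z)$, supported in $|z|<z_1$ and equal to $1$ near $0$. Let
\[
\la g\ra=\int g\chi_0K\dd z,\qquad \mathsf e(t,x,h)=\int_{|z|<z_1}(h+|z|^2)|K|\dd z.
\]
An affine function $H$ is annihilated by both $P_j$, so for it $\tilde H=H$ by unique continuation. In \eqref{transfer} integrate by parts over $s<t-h$, and estimate the rest, as well as the change of cutoff, by \eqref{rough}. This can be done near every point of $\{0\}\times\pr W$. In a fixed neighborhood $\mathcal N$ of that sphere it gives
\[
\la1\ra=1+O(h),\qquad\la z_i\ra=O(h).
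\]
By Taylor's formula, $\la A_2-A_1\ra=f(t,x)+O(h+\mathsf e)$.

Multiply \eqref{eq-Q} by $z_iz_k\chi_0(z)g(t,x)$, with $g\in C_0^\infty(\mathcal N)$, and integrate by parts in $t,x,z$. The last term produces $2\la A_2^{ik}-A_1^{ik}\ra g$. The others produce first and second moments, multiplied by derivatives of $g$ of order at most two. Terms with derivatives of $\chi_0$ are $O(h)$ by \eqref{rough}. So for all small $h$
\begin{equation}\label{moment}
\Big|\iint fg\dd x\dd t\Big|\leq C\|g\|_{C^2}\left(h+\|\mathsf e(\cdot,\cdot,h)\|_{L^1(\operatorname{supp}g)}\right).
\end{equation}

We measure the depth beyond $W$ by $\psi(t,x)=|x|-\varrho+t^2$. For small $\sigma>0$ let $[f]_\sigma$ be the supremum of the left side of \eqref{moment} over $g\in C_0^\infty(\mathcal N\cap\{\psi<\sigma\})$ with $\|g\|_{C^2}\leq1$. Then
\begin{equation}\label{interpolation}
\|f\|_{C^k(\{\psi<\sigma\})}\leq C_k[f]_\sigma^{3/4}\qquad\text{for every }k,
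\end{equation}
with $C_k$ independent of $\sigma$. Indeed, $f=0$ for $|x|\leq\varrho$, and every other point of $\{\psi<\sigma\}$ is the vertex of a cone of fixed size in $\mathcal N\cap\{\psi<\sigma\}$. Take a mollifier at scale $\mu$, supported in this cone, which reproduces polynomials of high degree. It bounds the derivatives of order $k$ at the vertex by $C_k([f]_\sigma\mu^{-n-3-k}+\mu^{3(n+3+k)})$. Optimizing in $\mu$ gives \eqref{interpolation}.

\subsection{A first estimate near the diagonal}

Both of our estimates for $K$ use H\"ormander's commutator argument, applied to a linear combination of two equations.

Let $\hbar\to0$ along a sequence, and write $X=(X_1,X_2,X')$. For $j=1,2$ let $\mathsf P_j$ be $\pm\hbar\pr_{X_j}$ plus a second order operator in $\hbar\nabla_{X'}$. Assume that, on an open set, the coefficients converge in $C^\infty$ to those of a constant coefficient operator $p_j(\hbar\nabla)$. Let real functions $\varphi_\hbar$ converge to $\varphi$ in $C^\infty$, and put $\tilde{\mathsf P}_j=e^{-\varphi_\hbar/\hbar}\mathsf P_je^{\varphi_\hbar/\hbar}$. We call a point $X$ {\it good} if, for every complex vector $\Xi$ with $\re\Xi=\nabla\varphi(X)$,
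\begin{equation}\label{good}
\varphi''(X)(Z,\bar Z)<0\quad\text{for some }Z=c_1\nabla p_1(\Xi)+c_2\nabla p_2(\Xi),\quad c_1,c_2\in\mathbb C.
\end{equation}

\begin{lem}\label{lem-commutator}
Let $w=w_\hbar$ be supported in a fixed compact set. Assume that, in $L^2$, $w$ and $\hbar\nabla_{X'}w$ are bounded, $\tilde{\mathsf P}_jw=O(\hbar)$, and $w\to0$ outside every neighborhood of some compact set of good points. Then $w\to0$ in $L^2$.
\end{lem}

\begin{proof}
The equations bound $(1-\hbar^2\Delta_{X'})^{-1/2}\hbar\pr_{X_j}w$. So the part of $w$ with frequencies above $C/\hbar$ is uniformly small for large $C$. It is then enough to show that $w\to0$ microlocally near each $(X,\xi)$ with $X$ good.

Take $c_1,c_2$ from \eqref{good} for $\Xi=\nabla\varphi(X)+i\xi$, and let $\mathsf P=c_1\tilde{\mathsf P}_1+c_2\tilde{\mathsf P}_2$. The symbol of $\hbar^{-1}[\mathsf P^*,\mathsf P]$ at $(X,\xi)$ tends to $-2\varphi''(Z,\bar Z)>0$. Let $\mathsf B$ be a semiclassical cutoff to a small neighborhood of $(X,\xi)$. Then $\mathsf P\mathsf Bw=O(\hbar)$, and G\aa rding's inequality (see \cite{Z}) gives
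\[
O(\hbar^2)=\|\mathsf P\mathsf Bw\|^2\geq\la[\mathsf P^*,\mathsf P]\mathsf Bw,\mathsf Bw\ra\geq c\hbar\|\mathsf Bw\|^2-O(\hbar^2).\qedhere
\]
\end{proof}

We first make the constant in the exponent of \eqref{rough} small.

\begin{lem}\label{lem-cone}
For every $\eta>0$ there are $C_\eta,\delta_\eta>0$ such that, if $|t|,\ell(x)\leq\delta_\eta$ and $\sqrt h,|z|\leq z_1$, then
\[
h^{n/2}|K|\leq C_\eta\exp\frac{\eta^2\ell(x)^2-|z|_A^2/8}{h}.
\]
\end{lem}

\begin{proof}
For $\ell(x),\ell(y)>0$ and $|z|\leq z_1$, let
\[
c_*=\limsup\frac{h\log(h^{n/2}|K|)+|z|_A^2/8}{\ell(x)\ell(y)}\qquad\text{as }t,\ \ell(x),\ \ell(y),\ \frac h{\ell(x)\ell(y)}\to0.
\]
By \eqref{rough}, $c_*<\infty$. It suffices to show that $c_*\leq0$. Indeed, for any $C'$ the lemma follows from \eqref{rough} where $C\min(\ell(x),\ell(y))^2\leq|z|_A^2/24+C'h$. Elsewhere $\ell(x)$ and $\ell(y)$ are comparable and $h\leq C\ell(x)\ell(y)/C'$, so for large $C'$ it follows from $c_*\leq0$.

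Suppose that $c_*>0$, and take a sequence $(t_k,x_k;s_k,y_k)$ which attains it. By \eqref{rough}, $\ell(y_k)$ is comparable to $\ell_k=\ell(x_k)$, and $|z_k|\leq C\ell_k$. Rescale space by $\ell_k$ about the point of $\pr W$ nearest to $x_k$, rescale time by $h_k$ about $s_k$, and put $\hbar=h_k/\ell_k^2$. We pass to a subsequence and make a linear change of the space variables. Then the two equations have limit symbols
\[
p_1=\Xi_t-\Xi_x\cdot\Xi_x,\qquad p_2=-\Xi_s-\Xi_y\cdot\Xi_y,
\]
and the points converge to a point $X_0$ with $t-s=1$ and $x_n,y_n>0$. By the definition of $c_*$, uniformly near $X_0$,
\[
h_k^{n/2}|K|\leq e^{(\varphi+o(1))/\hbar},\qquad\varphi=\frac{c\,x_ny_n-|x-y|^2/8}{t-s},
\]
for some $c>0$. Along the sequence of points, equality holds up to a factor $e^{o(1)/\hbar}$.

Multiply $h_k^{n/2}K$ by $e^{-(\varphi+|X-X_0|^4)/\hbar}$ and by a cutoff equal to $1$ near $X_0$. The product is exponentially small away from $X_0$. By interior estimates its $L^2$ norm is at least $e^{-o(1)/\hbar}$. Once normalized, it solves the conjugated equations with exponentially small errors, and their energy estimates bound its derivatives $\hbar\nabla_x$, $\hbar\nabla_y$. Lemma \ref{lem-commutator} gives a contradiction, provided $X_0$ is good.

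For $Z$ as in \eqref{good} we have, at $X_0$,
\[
\varphi''(Z,\bar Z)=2c\re(\mathsf u_n\overline{\mathsf v_n})-\tfrac14|\mathsf u-\mathsf v|^2,
\]
where $\mathsf u=2c_1\Xi_x+(c_1+c_2)x$ and $\mathsf v=2c_2\Xi_y+(c_1+c_2)y$. The map $(c_1,c_2)\mapsto(\mathsf u_n,\mathsf v_n)$ has determinant $(2\Xi_{x_n}+x_n)(2\Xi_{y_n}+y_n)-x_ny_n$. This is not zero, because
\[
\re(2\Xi_{x_n}+x_n)=2cy_n+\tfrac12(x_n+y_n)>\sqrt{x_ny_n},
\]
and likewise for the second factor. So we may choose $(\mathsf u_n,\mathsf v_n)=(1,0)$, which gives \eqref{good}.
\end{proof}

\subsection{Passing to a smaller scale}

Given $N\geq1$ and $z_0>0$, put $p=2N+n/2-1$ and
\begin{gather*}
\mathcal S_\sigma=\{(t,x,h,z):\ |x|\geq\varrho,\ \psi<\sigma,\ |z|\leq z_0,\ 0<Nh\leq z_0^2\},\\
\E(\sigma,r)=\left\|h^{-N}e^{-(r^2-|z|_A^2/8)/h}K\right\|_{L^2(\mathcal S_\sigma)}.
\end{gather*}
A kernel satisfying \eqref{gauss} would have $\E(\sigma,r)\leq Cr^{-p}$. The next lemma carries such a bound to a smaller $r$, at the price of decreasing $\sigma$, as long as $f$ is small.

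\begin{lem}\label{lem-step}
There are positive constants $N,z_0,\eta_0,\delta_0,C_0$ with the following property. Suppose that $\delta\leq\delta_0$, $\delta\leq\sigma\leq2\delta$, $0<r\leq\delta$, $\kappa\leq\delta^2$, and
\begin{equation}\label{conditions}
r^2\leq\eta_0\kappa,\qquad[f]_\sigma^{3/4}\leq\kappa/\delta.
\end{equation}
Then for $0<d_1<\sigma$
\[
\E(\sigma-d_1,\kappa/d_1)\leq2\E(\sigma,r)+C_0(\kappa/\delta)^{-p}.
\]
\end{lem}

\begin{proof}
With a regularizing parameter $\mu>0$, let
\begin{gather*}
d=\sigma-\psi,\qquad b=\kappa/d,\qquad\beta=b^2+\mu b^4/h,\\
\Phi=\frac{\beta-|z|_A^2/8}h+N\log h,\qquad U=e^{-\Phi}K.
\end{gather*}
The set $\mathcal R=\mathcal S_\sigma\cap\{\beta\leq r^2\}$ is compact. Put $R^2=Nh+\beta+|z|^2$. For $X\in\mathcal R$ let $\mathcal B_X$ be the box centered at $X$ whose radii in the variables $t,x,h,z$ are
\[
\theta hd/R,\qquad\theta d,\qquad\theta h,\qquad\theta R,
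\]
all evaluated at $X$. Here $\theta$ is a small absolute constant, so that $d$, $h$, $R$ change on the box only by factors $1+O(\theta)$.

We claim that for any $\varepsilon_0>0$, if $1/N$, $z_0$, $\eta_0$, $\delta_0$ are all small enough, then
\begin{equation}\label{local}
\|U\|_{L^2(\frac12\mathcal B_X)}\leq\varepsilon_0\|U\|_{L^2(\mathcal B_X)}\qquad\text{for all }\mu>0,\ X\in\mathcal R.
\end{equation}
Suppose that this fails along a sequence on which the four parameters tend to zero. Write $d_X,h_X,R_X,\beta_X$ for the values at the center. Then $R_X,d_X\to0$, and $\hbar:=h_X/R_X^2\leq1/N\to0$. Measure $t,x,h,z$ in the units $h_Xd_X/R_X$, $d_X$, $h_X$, $R_X$, moving the origin of $(t,x)$ to the center, and normalize $U$ in $L^2$ of the rescaled box. We must show that $U\to0$ on compact subsets.

After passing to a subsequence and making a linear change of the space variables, $A_1$ and $A_2$ tend to the identity, and $\hbar\Phi$ converges in $C^\infty$, up to additive constants, to
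\[
\varphi=\nu_1\omega+\nu_2\omega^2+\nu\log h-\frac{|z|^2}{8h},\qquad\omega=\frac1{d^2h}.
\]
Here $d$ now denotes a positive, nonconstant, affine function of $x$. The constants $\nu,\nu_1,\nu_2$ are nonnegative, with $\nu=\lim Nh_X/R_X^2$ and $\nu_1+\nu_2=\lim\beta_X/R_X^2$. Equation \eqref{eq-P} becomes $\tilde{\mathsf P}_1U=0$, with limit symbol $p_1=\Xi_h-\Xi_z\cdot\Xi_z$. Interior estimates for it, at fixed $(t,x)$, bound all the derivatives $(\hbar\pr_z)^\alpha U$ in $L^2_{loc}$.

\smallskip
{\it The case $\nu_1+\nu_2=0$.} By the definition of $R$, either $\nu>0$ or $z\neq0$ throughout the box. Hence
\[
\pr_h\varphi-|\nabla_z\varphi|^2=\frac\nu h+\frac{|z|^2}{16h^2}>0.
\]
Multiplying $\tilde{\mathsf P}_1U=0$ by $\chi^2U$, where $\chi$ is a cutoff in the box, gives $\|\chi U\|^2=O(\hbar)$.

\smallskip
{\it The case $\nu_1+\nu_2>0$.} Now $\kappa/d_X\leq R_X\leq Cr$ and $\kappa/r\leq d_X\leq2\delta$. Therefore
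\[
R_X/d_X\leq Cr^2/\kappa\to0,\qquad d_X/R_X\leq4\delta^2/\kappa.
\]
The rescaled operator in \eqref{eq-Q} is
\[
\mathsf P_2=\hbar\pr_t+2\hbar^2A_1:\nabla_x\nabla_z-\frac{R_X}{d_X}\hbar^2A_1:\nabla_x^2+\hbar^2\nabla_z^2:\Big(\frac{d_X}{R_X}(A_2-A_1)\,\cdot\Big).
\]
On the box $A_2-A_1=f(t,x)+O(R_X)$. By \eqref{interpolation} and \eqref{conditions}, the last coefficient is $O(\delta)$, together with all its rescaled derivatives. So the limit symbol is $p_2=\Xi_t+2\Xi_x\cdot\Xi_z$.

We check that every point of the box is good. Put
\[
\lambda=-\nabla d/d\neq0,\qquad\mathsf E=\nu_1\omega+2\nu_2\omega^2>0,\qquad\alpha=\lambda\cdot\Xi_z.
\]
Then $\re\Xi_x=2\mathsf E\lambda$ and $\re\Xi_z=-z/4h$. The vector $Z=2h\alpha\nabla p_1+\frac12\nabla p_2$ has components
\[
Z_x=\Xi_z,\qquad Z_h=2h\alpha,\qquad Z_z=\Xi_x-4h\alpha\Xi_z.
\]
It annihilates $\log\omega$, and $(\log\omega)''(Z,\bar Z)=2|\alpha|^2+4|\alpha|^2$. The Hessian of $|z|^2/8h$ at $(Z,\bar Z)$ is $|Z_z-zZ_h/h|^2/4h$. Thus
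\[
\varphi''(Z,\bar Z)=(6\mathsf E-4\nu)|\alpha|^2-\frac1{4h}\left|\Xi_x+4h\alpha\overline{\Xi_z}\right|^2.
\]
Keeping only the real part of the component along $\lambda$, we find
\[
\frac1{4h}\left|\Xi_x+4h\alpha\overline{\Xi_z}\right|^2\geq\frac1{4h}\Big(2\mathsf E|\lambda|+\frac{4h|\alpha|^2}{|\lambda|}\Big)^2\geq\max\Big(8\mathsf E|\alpha|^2,\frac{\mathsf E^2|\lambda|^2}h\Big).
\]
This proves \eqref{good}.

The equations do not bound $\hbar\nabla_xU$, so we apply Lemma \ref{lem-commutator} to
\[
w=\chi(1-\hbar^2\Delta_x)^{-1/2}\chi U.
\]
The commutator of $\tilde{\mathsf P}_j$ with $\chi(1-\hbar^2\Delta_x)^{-1/2}\chi$ is $\hbar$ times a sum of operators of order at most zero in $x$, composed with $(\hbar\pr_z)^{\alpha}$, $|\alpha|\leq2$. So $\tilde{\mathsf P}_jw=O(\hbar)$, and the lemma gives $w\to0$. By interpolation $\hbar\nabla_zw\to0$ as well.

Next, $\hbar^{-1}[\tilde{\mathsf P}_2^*,\tilde{\mathsf P}_2]$ is a second order operator in $\hbar\nabla_x,\hbar\nabla_z$, because $\tilde{\mathsf P}_2$ has real coefficients. Its coefficients converge to those of the symbol
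\[
-2\varphi''(\nabla p_2,\overline{\nabla p_2})=\frac2h|\Xi_x|^2-8\nabla_x^2\varphi(\Xi_z,\overline{\Xi_z}).
\]
Since $\la[\tilde{\mathsf P}_2^*,\tilde{\mathsf P}_2]w,w\ra\leq\|\tilde{\mathsf P}_2w\|^2=O(\hbar^2)$, integration by parts gives
\[
\|\hbar\nabla_xw\|^2\leq C\left(\|w\|^2+\|\hbar\nabla_zw\|^2\right)+o(1)\to0.
\]
Hence $\chi^2U=(1-\hbar^2\Delta_x)^{1/2}w+O(\hbar)\to0$. This proves \eqref{local}.

\smallskip
{\it Summation.} Choose a maximal disjoint family of boxes $\frac1{10}\mathcal B_X$, $X\in\mathcal R$. The corresponding $\frac12\mathcal B_X$ cover $\mathcal R$, and the $\mathcal B_X$ have overlap bounded in terms of $n$. Let $\mathcal R^+$ be their union. We fix $\varepsilon_0$ small, and with it $N$, $z_0$, $\eta_0$. Summing the squares of \eqref{local} gives
\[
\|U\|_{L^2(\mathcal R)}\leq\|U\|_{L^2(\mathcal R^+\setminus\mathcal R)}.
\]
A point of $(\mathcal R^+\cup\mathcal S_\sigma)\setminus\mathcal R$ is of one of three kinds.
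\begin{enumerate}
\item It lies in $\mathcal S_\sigma$ and $\beta>r^2$. The norm of $U$ over these points is at most $\E(\sigma,r)$.
\item It has $x\in W$. Here $b\geq\kappa/4\delta$, and \eqref{gauss} bounds the norm by $C(\kappa/\delta)^{-p}$.
\item It has $x\notin W$, and $|z|>z_0$ or $Nh>z_0^2$. Here $|U|\leq C$ by \eqref{rough}, after we decrease $\delta_0$.
\end{enumerate}
So $\|U\|_{L^2(\mathcal S_\sigma)}\leq2\E(\sigma,r)+C_0(\kappa/\delta)^{-p}$, uniformly in $\mu$. Let $\mu\to0$, and note that $b\leq\kappa/d_1$ on $\mathcal S_{\sigma-d_1}$.
\end{proof}

\subsection{The iteration and the determination of $\gamma$ and $\epsilon$}

Fix the constants of Lemma \ref{lem-step}. Let $\delta$ be small, $\sigma\leq2\delta$, and $r\leq\delta$. We average \eqref{moment} over $r^2/2<h<r^2$. The contributions to $\mathsf e$ from $x\in W$ and from $|z|>z_0$ are $O(h)$, by \eqref{gauss} and \eqref{rough}. To the rest we apply the Cauchy--Schwarz inequality, and we get
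\begin{equation}\label{gain}
[f]_\sigma\leq Cr^2\left(1+r^p\E(\sigma,r)\right).
\end{equation}

Let $q=4^{p+1}$ and $\eta=\eta_0/2q$. For $k\geq0$ put
\[
\sigma_k=(1+2^{-k})\delta,\qquad r_k=\eta\delta q^{-k},\qquad\kappa_k=2^{-k-1}\delta r_{k+1}.
\]
We will show that, for small $\delta$,
\begin{equation}\label{induction}
r_k^p\,\E(\sigma_k,r_k)\leq C_12^{kp}\qquad\text{for all }k,
\end{equation}
with $C_1\geq2C_0$ independent of $\delta$. For $k=0$ this follows by integration, using \eqref{rough} where $|z|\geq C\delta$ and Lemma \ref{lem-cone}, with $\eta/4$ in place of $\eta$, where $|z|\leq C\delta$.

Assume \eqref{induction} for some $k$. By \eqref{gain},
\begin{equation}\label{small}
[f]_{\sigma_k}\leq C2^{kp}r_k^2.
\end{equation}
Therefore
\[
\frac{r_k^2}{\kappa_k}=\frac{2^{k+1}qr_k}\delta\leq\eta_0,\qquad
\frac\delta{\kappa_k}[f]_{\sigma_k}^{3/4}\leq C2^{k(p+1)}r_k^{1/2}=C(\eta\delta)^{1/2}.
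\]
So \eqref{conditions} holds if $\delta$ is small, independently of $k$. Lemma \ref{lem-step}, with $d_1=2^{-k-1}\delta$, gives
\[
r_{k+1}^p\,\E(\sigma_{k+1},r_{k+1})\leq2q^{-p}C_12^{kp}+C_02^{(k+1)p}\leq C_12^{(k+1)p}.
\]
This proves \eqref{induction}. Letting $k\to\infty$ in \eqref{small} we obtain $[f]_\delta=0$, which is \eqref{goal}.

We return to the original coordinates. By \eqref{goal}, the map $F=H^{-1}\circ\tilde H$ of subsection \ref{moments} satisfies
\[
(a_1\gamma_1)(t,x)\,DF(x)DF(x)^{T}=(a_2\gamma_2)(t,F(x))\,\mathrm{Id}
\]
near $(0,x_0)$. So $F$ is conformal, and hence real analytic, because $n\geq2$. It is the identity on the part of $W$ near $x_0$, so it is the identity near $x_0$. Thus $P_1=P_2$ near $(0,x_0)$, which means that $a_1\gamma_1=a_2\gamma_2$ and $a_1\nabla\gamma_1=a_2\nabla\gamma_2$. The ratio $\gamma_1/\gamma_2$ is then constant near $x_0$, and it equals $1$ on $W$. Hence $\gamma_1=\gamma_2$ and $a_1=a_2$ near $(0,x_0)$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm-inverse}.

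Corollary \ref{cor} follows from Theorems \ref{thm-forward} and \ref{thm-inverse}. If $D_{\epsilon,\gamma}$ is dense, the coefficients are determined everywhere by continuity. If it is not, they can be changed in a ball disjoint from it without changing the DN map.

\end{document}
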